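\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{On deterministic counting for two spin models\\ on planar and minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic polynomial-time approximation scheme (FPTAS) for the Hard-core model on all planar graphs, at every fugacity $\lambda<1/19$. There is no restriction on the degrees. Bounds in terms of the maximum degree, the connective constant or the spectral radius give no constant fugacity for this class, and the recent algorithm of Guo and Zhang is randomised. We also show the following:
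\begin{enumerate}
\item[(a)] One absolute constant fugacity gives an FPTAS on every proper minor-closed class, for the Hard-core model and for a wider family of two spin models.
\item[(b)] On planar graphs, at any fugacity, an optimal spectral gap for Glauber dynamics implies an FPTAS.
\item[(c)] Every graph that can be oriented with out-degrees at most $k$ has strong spatial mixing, with a prefactor linear in its size, for $\lambda<1/(8k-5)$. The order $1/k$ is optimal.
\end{enumerate}
The main tool is a bound on the speed at which Glauber dynamics spreads information. It holds in $L^2$, and it depends on the out-degree instead of the maximum degree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a finite graph on $n$ vertices. A two spin model with parameters $\beta\ge0$ and $\gamma,\lambda>0$ gives each set $x\subseteq V$ of \emph{occupied} vertices the probability
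\begin{equation}\label{eq:gibbs}
\mu(x)=\frac1Z\,\lambda^{|x|}\,\beta^{\#\{\text{edges with both ends in }x\}}\,\gamma^{\#\{\text{edges with no end in }x\}} .
\end{equation}
The \emph{Hard-core model} with fugacity $\lambda$ is the case $\beta=0$, $\gamma=1$. An FPTAS for the partition function $Z$ is a deterministic algorithm that computes it within a factor $e^{\pm\varepsilon}$ in time polynomial in $n$ and $1/\varepsilon$. An FPRAS is the randomised analogue. In all algorithmic statements the parameters are fixed rationals.

Write $\lambda_c(d)=d^d/(d-1)^{d+1}$. On graphs of maximum degree $\Delta$, the Hard-core model has an FPTAS for $\lambda<\lambda_c(\Delta-1)$, by Weitz \cite{Weitz}, and is hard to approximate above this value \cite{Sly,SlySun}. Yin and Zhang \cite{YZ26} recently removed $\Delta$ from the exponent of the running time, in the same range of $\lambda$.

A line of work asks which smaller \emph{effective degree} can replace $\Delta$. Sinclair, Srivastava, \v Stefankovi\v c and Yin \cite{SSSY} use the connective constant. Hayes \cite{Hayes} uses the spectral radius of the adjacency matrix. Efthymiou \cite{Eft} proves optimal mixing of Glauber dynamics up to the thresholds given by the spectral radius and by the local connective constant. Planar graphs and graphs of bounded genus are leading applications in \cite{Hayes,Eft}. However, all these parameters are unbounded already on trees. For instance, the spectral radius is at least $\sqrt\Delta$, so the fugacity that it allows is $O(1/\sqrt\Delta)$.

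Guo and Zhang \cite{GZ} showed that this loss is avoidable for randomised algorithms: planar graphs admit an FPRAS at a sufficiently small constant fugacity. Some upper bound on the fugacity is necessary, by Goldberg, Jerrum and McQuillan \cite{GJM}. To our knowledge, no FPTAS for planar graphs was known at any constant fugacity. Neither of the two standard deterministic methods applies. Correlation decay in its usual form is false, since for every $\lambda>0$ the regular trees of large degree are in the non-uniqueness region. Polynomial interpolation \cite{Barvinok,PR} needs a zero-free neighbourhood of the origin, but the partition function $(1+z)^\Delta+z$ of a star has a zero that tends to $0$.

Our first result is the following.

\begin{theorem}\label{thm:planar}
For every $0<\lambda<1/19$, there is an FPTAS for the partition function of the Hard-core model with fugacity $\lambda$ on planar graphs.
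\end{theorem}

Planarity can be replaced by the exclusion of any fixed minor. The minor affects the running time, but not the range of fugacities.

\begin{theorem}\label{thm:minor}
Let $H$ be any graph, let $0<\lambda\le1/200$, and let $0\le\beta\le1\le\gamma$. There is an FPTAS for the partition function of \eqref{eq:gibbs} on $H$-minor-free graphs. In particular, this holds for the Hard-core model.
\end{theorem}

\subsection{Further results for arbitrary fugacity}
The effective degree that we use is the out-degree. A graph is \emph{$k$-orientable} if its edges can be oriented so that every out-degree is at most $k$. Equivalently, every subgraph has at most $k$ times as many edges as vertices \cite{Hakimi}. Planar graphs are $3$-orientable.

We say that the Hard-core model on $G$ has \emph{$(C,c)$-spatial mixing} if the following holds. For every $\Lambda\subset V$, every $v\notin\Lambda$ and all feasible pinnings $\tau,\tau'$ of $\Lambda$,
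\begin{equation}\label{eq:ssm}
\bigl|\mu(v\in x\mid\tau)-\mu(v\in x\mid\tau')\bigr|\le C\,n\,e^{-cr},
\end{equation}
where $r$ is the distance from $v$ to the set on which $\tau$ and $\tau'$ differ. Regular trees show that the factor $n$ cannot be dropped. It is harmless for our algorithms.

A class of graphs has \emph{linear local treewidth} if there is a constant $t$ such that every ball of radius $r\ge1$, in every graph of the class, induces a subgraph of treewidth at most $tr$. Planar graphs and graphs of bounded genus have this property \cite{Epp,DMW}.

\begin{theorem}\label{thm:transfer}
Let $k\ge1$ and $\lambda,\alpha>0$. Let $\mathcal G$ be a class of $k$-orientable graphs that is closed under taking induced subgraphs. Suppose that on every $n$-vertex graph in $\mathcal G$, Glauber dynamics for the Hard-core model with fugacity $\lambda$ has spectral gap at least $\alpha/n$.

Then there are $C,c>0$, depending only on $k,\lambda,\alpha$, such that every graph in $\mathcal G$ has $(C,c)$-spatial mixing. If $\mathcal G$ also has linear local treewidth, then there is an FPTAS on $\mathcal G$.
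\end{theorem}

Theorem \ref{thm:transfer} puts no restriction on $\lambda$. Thus, any proof of an optimal spectral gap for planar graphs, at any fugacity, yields a deterministic algorithm at that fugacity. For bounded degree, it is classical that fast relaxation implies decay of correlations \cite{DSVW,BKMP}. The step from strong spatial mixing to an FPTAS through local treewidth is due to Yin and C.~Zhang \cite{YZ13}, and builds on Baker's method \cite{Baker}. What is new here is that the first implication survives, in the form \eqref{eq:ssm}, without a degree bound.

\subsection{Results with the out-degree}
We verify the hypothesis of Theorem \ref{thm:transfer} in a range that depends only on $k$.

\begin{theorem}\label{thm:orient}
Let $k\ge1$ and $0<\lambda<1/(8k-5)$. There are $C,c>0$ such that the Hard-core model with fugacity $\lambda$ has $(C,c)$-spatial mixing on every $k$-orientable graph. There is an FPTAS on every class of $k$-orientable graphs that is closed under induced subgraphs and has linear local treewidth.
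\end{theorem}

Theorem \ref{thm:planar} is the case $k=3$. The order $1/k$ cannot be improved, as we show in Section \ref{sec:hc}. For graphs with few crossings, it locates the computational threshold up to a constant factor. A graph is \emph{$q$-planar} if it can be drawn in the plane with at most $q$ crossings on each edge.

\begin{corollary}\label{cor:qplanar}
There is an absolute constant $C_0$ such that, for every integer $q\ge1$, the Hard-core model on $q$-planar graphs has an FPTAS if $\lambda\le1/(40\sqrt q)$, and has no FPRAS if $\lambda\ge C_0/\sqrt q$, unless $\mathrm{NP}=\mathrm{RP}$.
\end{corollary}

We do not claim that the constants $1/19$ and $1/200$ are optimal. In particular, we do not obtain an FPTAS for planar graphs at $\lambda=1$. Nor do we obtain one for all $k$-orientable graphs, since our algorithms use treewidth.

\subsubsection*{Notation}
We write $x+u$, $x-u$ and $x\oplus u$ for the set $x$ with $u$ added, removed and flipped. We write $u\sim w$ for adjacent vertices. Given an orientation, $I(v)$ is the set of in-neighbours of $v$. Expectations are with respect to $\mu$.

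\section{Approach}\label{sec:approach}

Suppose that Glauber dynamics relaxes in constant continuous time. To deduce that two vertices at distance $r$ are nearly independent, one shows that information needs time $\Omega(r)$ to travel between them. With bounded degree, this follows from a union bound over paths. With unbounded degree, there are too many paths.

\subsubsection*{Propagation in $L^2$:}
We follow instead the discrete gradient of a function as the dynamics acts on it. The gradient evolves under a self-adjoint operator $\cH$, which has one block for each vertex. The diagonal blocks define a positive quadratic form $\cQ$. The off-diagonal blocks couple adjacent vertices, and they alone move information. Their operator norm grows with $\Delta$. Our main estimate says that they are nevertheless small relative to $\cQ$: their quadratic form is at most
\[
K\,\|F\|\sqrt{\cQ(F)},
\]
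where $K$ depends on the out-degree and the fugacity, but not on $\Delta$. This is enough for a finite speed of propagation in $L^2$.

The reason for the estimate is as follows. A vertex $v$ has few out-neighbours, so only its in-neighbours matter. For $v$ to interact strongly with them, $v$ must be available while many of them are available too. Such a state is short-lived, because one of these in-neighbours soon becomes occupied and blocks $v$. A function concentrated on short-lived states has large Dirichlet energy, and $\cQ$ contains this energy. Each vertex is charged once for each of its at most $k$ out-neighbours.

The operator $\cH$ comes from the Bochner identity for birth--death dynamics \cite{KL,BCDP}, which was recently used for the Hard-core model in \cite{GJMPPS}. Using it to bound covariances follows Helffer and Sj\"ostrand \cite{HS}, and conjugating it by exponential weights follows Combes and Thomas \cite{CT}. Our contribution is the relative bound above, and its consequences.

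\subsubsection*{From decay to algorithms:}
On a planar graph, a ball of radius $O(\log(n/\varepsilon))$ has logarithmic treewidth. So the marginal at its centre can be computed exactly, however large the degrees are.

For minor-free graphs we use the structure theorem of Robertson and Seymour, much as Grohe \cite{Grohe} does for optimisation problems. We sum out the pieces of the decomposition one at a time. This creates new interactions, so we need a class of models that is closed under the operation. The interactions created never increase when a vertex becomes occupied, and our main estimate needs nothing more. The parts of a piece that depend on the excluded minor are handled exactly. Decay is used only in a $3$-orientable part, and this is why the fugacity in Theorem \ref{thm:minor} is an absolute constant.

\section{Decay of correlations from the spectral gap}\label{sec:technical}

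\begin{definition}[decreasing system]
A \emph{decreasing system} on $G=(V,E)$ consists of activities $\lambda_v\ge0$, for $v\in V$, and a finite family of \emph{factors} $\psi_a:2^{S_a}\to[0,1]$. Each \emph{scope} $S_a$ is a clique of $G$. Each $\psi_a$ is non-increasing under inclusion, with $\psi_a(\emptyset)=1$. The Gibbs distribution is
\[
\mu(x)=\frac1Z\prod_{v\in x}\lambda_v\prod_a\psi_a(x\cap S_a).
\]
For integers $k,s\ge1$ and $\lambda>0$, we call it a \emph{$(k,s,\lambda)$-system} if $G$ is $k$-orientable, all $|S_a|\le s+1$, and all $\lambda_v\le\lambda$.
\end{definition}

For $\beta\le1\le\gamma$, the model \eqref{eq:gibbs} is a decreasing system with one factor for each edge, after dividing all weights by $\gamma^{|E|}$. Decreasing systems are closed under feasible pinnings: restrict each factor, and divide it by its value at the empty set.

The support $\Omega$ of $\mu$ is closed under taking subsets. Let $\Omega_u=\{x: u\notin x,\ x+u\in\Omega\}$. Define the \emph{birth rate}
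\[
b_u(x)=\mu(x+u)/\mu(x)\quad\text{for }x\in\Omega_u,\qquad b_u(x)=0\quad\text{otherwise}.
\]
Then $0\le b_u\le\lambda_u$. For $x\in\Omega_u$ put $D_uf(x)=f(x+u)-f(x)$. The generator
\[
Lf(x)=\sum_ub_u(x)D_uf(x)-\sum_{u\in x}D_uf(x-u)
\]
is irreducible and reversible with respect to $\mu$. Its Dirichlet form is
\[
\|Df\|^2=\sum_u\sum_{x\in\Omega_u}\mu(x+u)\,(D_uf(x))^2 .
\]
We write $\gap(L)$ for its spectral gap. For the Hard-core model, the transition matrix of Glauber dynamics is $\mathrm{Id}+L/(n(1+\lambda))$.

Set
\begin{equation}\label{eq:K}
K(k,s,\lambda)=2\lambda\sqrt{ks}+2\sqrt{k\lambda\,(1+2s)\,(1+(2k-1)\lambda)} .
\end{equation}

\begin{theorem}[Decay from a gap]\label{thm:decay}
Consider a $(k,s,\lambda)$-system with $\gap(L)\ge\alpha>0$. Let $K=\max\{1,K(k,s,\lambda)\}$ and $c=\alpha/(K^2+\alpha)$. Suppose that $f$ depends only on $x\cap S$, that $g$ depends only on $x\cap S'$, and that $\dist_G(S,S')\ge r\ge0$. Then
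\[
|\Cov(f,g)|\le(1+1/\alpha)\,e^{-cr}\,\|Df\|\,\|Dg\| .
\]
\end{theorem}

The next two theorems supply the gap.

\begin{theorem}[Decreasing systems]\label{thm:gapgeneral}
Every $(k,s,\lambda)$-system has $\gap(L)\ge1-K(k,s,\lambda)$.
\end{theorem}

\begin{theorem}[Hard-core model]\label{thm:gaphc}
Let $\lambda<1/(8k-5)$, so that $\zeta=4\lambda(2k-1)/(1+\lambda)<1$. The Hard-core model with fugacity $\lambda$ on a $k$-orientable graph has $\gap(L)\ge1-\sqrt\zeta$.
\end{theorem}

We use Theorem \ref{thm:decay} through the following consequence.

\begin{corollary}\label{cor:perturb}
In the setting of Theorem \ref{thm:decay}, let $\psi:2^S\to[0,1]$ satisfy $\psi(\emptyset)=1$, and let $\mu'(x)\propto\mu(x)\psi(x\cap S)$. If $\dist_G(v,S)\ge r$, then
\[
|\mu'(v\in x)-\mu(v\in x)|\le(1+\lambda)^{|S|}\sqrt{|S|}\,(1+1/\alpha)\,e^{-cr}.
\]
\end{corollary}

\begin{proof}
Let $g$ be the indicator of $v\in x$. The difference equals $\Cov(\psi,g)/\E\psi$. We have $\|D\psi\|^2\le|S|$ and $\|Dg\|^2\le1$. Given all other vertices, a vertex is unoccupied with probability at least $1/(1+\lambda)$. Hence $\E\psi\ge\mu(x\cap S=\emptyset)\ge(1+\lambda)^{-|S|}$.
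\end{proof}

\section{Structure of the paper}

Section \ref{sec:prelim} introduces $\cH$ and recalls what we need about treewidth. Section \ref{sec:formbound} proves the main estimate, Proposition \ref{prop:form}, and deduces Theorem \ref{thm:gapgeneral}. Section \ref{sec:decay} deduces Theorem \ref{thm:decay} from the same estimate. Section \ref{sec:gaphc} proves Theorem \ref{thm:gaphc}. The results for the Hard-core model follow in Section \ref{sec:hc}, and Theorem \ref{thm:minor} in Section \ref{sec:minor}.

\section{Preliminaries for the Analysis}\label{sec:prelim}

\subsection{The operator $\cH$}
Fix a decreasing system. A \emph{form} is a family $F=(F_u)_{u\in V}$ of functions $F_u:\Omega_u\to\mathbb R$. The gradient $Df=(D_uf)_u$ is an example. We use the inner product
\[
\langle F,F'\rangle=\sum_u\E[b_uF_uF'_u]=\sum_u\sum_{x\in\Omega_u}\mu(x+u)F_u(x)F'_u(x).
\]
For $u\ne w$, a sum with weight $\mu(x+u+w)$ ranges over the sets $x$ with $u,w\notin x$ and $x+u+w\in\Omega$. For such $x$, the difference $D_wF_u(x)=F_u(x+w)-F_u(x)$ is defined. Terms whose coefficient is zero are omitted throughout.

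For $u\neq w$ and $x\in\Omega_u\cap\Omega_w$, let
\begin{equation}\label{eq:kappa}
\kappa_{uw}(x)=b_u(x)\bigl(b_w(x)-b_w(x+u)\bigr)=b_u(x)b_w(x)-\frac{\mu(x+u+w)}{\mu(x)},
\end{equation}
and let $\kappa_{uw}(x)=0$ for other $x$. Then $\kappa_{uw}=\kappa_{wu}$. If $u\not\sim w$, no factor contains both vertices, so $b_w(x+u)=b_w(x)$ on $\Omega_u$ and $\kappa_{uw}=0$. Define
\begin{align*}
\cQ_u(F)&=\E[b_u(1+b_u)F_u^2]+\sum_{w\ne u}\sum_x\mu(x+u+w)\,(D_wF_u(x))^2,\\
\cQ(F)&=\sum_u\cQ_u(F),\qquad\qquad \cO(F)=\sum_{u\ne w}\E\bigl[|\kappa_{uw}|\,|F_u|\,|F_w|\bigr].
\end{align*}
Sums over $u\ne w$ are over ordered pairs. Note that $\cQ(F)\ge\|F\|^2$. Finally, let
\begin{align}
(\cH F)_u(x)={}&(1+b_u(x))F_u(x)-\sum_{w\ne u}b_w(x+u)D_wF_u(x)+\sum_{w\in x}D_wF_u(x-w)\notag\\
&+\sum_{w\ne u}\bigl(b_w(x)-b_w(x+u)\bigr)F_w(x),\label{eq:H}
\end{align}
and, for $S\subseteq V$,
\[
\delta_SF(x)=\sum_{u\in S}b_u(x)F_u(x)-\sum_{u\in S\cap x}F_u(x-u).
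\]

\begin{lemma}\label{lem:bochner}
For all functions $f$, forms $F$ and sets $S\subseteq V$:
\begin{enumerate}
\item[(a)] $D(-Lf)=\cH Df$.
\item[(b)] $\langle F,\cH F\rangle=\cQ(F)+\sum_{u\ne w}\E[\kappa_{uw}F_uF_w]$, and the first line of \eqref{eq:H} contributes $\cQ(F)$.
\item[(c)] $\E[(\delta_SF)^2]\le\sum_{u\in S}\cQ_u(F)+\sum_{u\ne w\in S}\E[\kappa_{uw}F_uF_w]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in S$ and $x\in\Omega_u$. Subtracting $\delta_SF(x+u)$ from $\delta_SF(x)$ gives
\begin{align}
-D_u\delta_SF(x)={}&(1+b_u(x))F_u(x)-\sum_{w\in S-u}b_w(x+u)D_uF_w(x)+\sum_{w\in S\cap x}D_uF_w(x-w)\notag\\
&+\sum_{w\in S-u}\bigl(b_w(x)-b_w(x+u)\bigr)F_w(x).\label{eq:commute}
\end{align}
Take $S=V$ and $F=Df$. Then $\delta_VF=Lf$ and $D_uF_w=D_wF_u$, which proves (a).

Next, for $u\ne w$ and any function $R$, replacing $x$ by $x+w$ in the second term gives
\begin{equation}\label{eq:parts}
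\sum_{x\in\Omega_u}\mu(x+u)F_u(x)\Bigl(-b_w(x+u)R(x)+\mathbf 1_{\{w\in x\}}R(x-w)\Bigr)=\sum_x\mu(x+u+w)\,D_wF_u(x)\,R(x).
\end{equation}
With $R=D_wF_u$, this proves (b).

The same substitution gives $\E[g\,\delta_SF]=-\sum_{u\in S}\E[b_uF_uD_ug]$ for every $g$. Take $g=\delta_SF$, and use \eqref{eq:commute} and \eqref{eq:parts} with $R=D_uF_w$. We get
\[
\E[(\delta_SF)^2]=\sum_{u\in S}\E[b_u(1+b_u)F_u^2]+\sum_{u\ne w\in S}\Bigl(\sum_x\mu(x+u+w)\,D_wF_u\,D_uF_w+\E[\kappa_{uw}F_uF_w]\Bigr).
\]
Now (c) follows from $2\,D_wF_u\,D_uF_w\le(D_wF_u)^2+(D_uF_w)^2$.
\end{proof}

\begin{lemma}\label{lem:gap}
If $\theta<1$ and $\cO(F)\le\theta\,\cQ(F)$ for all forms $F$, then $\gap(L)\ge1-\theta$.
\end{lemma}

\begin{proof}
Let $-Lf=\alpha f$ with $f$ non-constant, so $Df\ne0$. By Lemma \ref{lem:bochner}(a) and (b),
\[
\alpha\|Df\|^2=\langle Df,\cH Df\rangle\ge(1-\theta)\cQ(Df)\ge(1-\theta)\|Df\|^2 .\qedhere
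\]
\end{proof}

Given an orientation and a form $F$, define
\[
T_v(x)=\frac1{b_v(x)}\Bigl(\sum_{u\in I(v)}|\kappa_{uv}(x)|\,|F_u(x)|\Bigr)^2\quad\text{for }x\in\Omega_v,
\]
and $T_v(x)=0$ otherwise. Assign each edge to its head, and apply the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{eq:OT}
\cO(F)=2\sum_v\E\bigl[\sqrt{b_v}\,|F_v|\sqrt{T_v}\bigr]\le2\,\|F\|\Bigl(\sum_v\E[T_v]\Bigr)^{1/2}.
\end{equation}

\subsection{Treewidth}\label{sec:tw}
For a graph of treewidth $w$, a tree decomposition of width $O(w)$ can be found deterministically in time $2^{O(w)}\mathrm{poly}(n)$ \cite[Chapter 7]{Cygan}. Every clique lies in some bag. So dynamic programming computes the partition function and the marginals of a decreasing system exactly, in time $2^{O(w)}$ times a polynomial in the input length. We also use that a graph of Euler genus $g$ and diameter $d\geq1$ has treewidth $O((g+1)d)$ \cite{Epp,DMW}.

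\section{Proof of Theorem \ref{thm:gapgeneral} - The main estimate}\label{sec:formbound}

\begin{proposition}\label{prop:form}
In a $(k,s,\lambda)$-system, every form $F$ satisfies
\[
\cO(F)\le K(k,s,\lambda)\,\|F\|\sqrt{\cQ(F)} .
\]
\end{proposition}

Since $\|F\|^2\le\cQ(F)$, Theorem \ref{thm:gapgeneral} follows from Proposition \ref{prop:form} and Lemma \ref{lem:gap}. Note that the proposition holds for every $\lambda$. Its proof uses two claims.

\begin{claim}\label{claim:sens}
For $x\in\Omega$ and $v\notin x$,
\[
\sum_{u\ne v:\ x\oplus u\in\Omega}\bigl(b_v(x\oplus u)-b_v(x)\bigr)_+\le s\lambda .
\]
\end{claim}

\begin{proof}
We have $b_v(x)=\lambda_v\prod_ar_a(x)$, where $a$ ranges over the factors containing $v$ and
\[
r_a(x)=\psi_a((x+v)\cap S_a)/\psi_a(x\cap S_a)\in[0,1].
\]
Flipping $u$ changes only the ratios with $u\in S_a$, and these stay at most $1$. So the term for $u$ is at most
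\begin{equation}\label{eq:fail}
\lambda\prod_{a:\,u\notin S_a}r_a(x)\Bigl(1-\prod_{a:\,u\in S_a}r_a(x)\Bigr).
\end{equation}
Let each factor containing $v$ \emph{fail} independently, with probability $1-r_a(x)$. Then \eqref{eq:fail} is $\lambda$ times the probability that some factor fails and every failing factor contains $u$. In any outcome, this event holds for at most $s$ vertices $u\ne v$.
\end{proof}

Fix an orientation with out-degrees at most $k$. For $w\in I(v)$, let
\[
\pi_{wv}(x)=b_w(x)\bigl(b_v(x)-b_v(x+w)\bigr)_+\ \in[0,\lambda^2].
\]
The next claim makes precise the statement that short-lived states cost energy.

\begin{claim}\label{claim:hardy}
For $u\in I(v)$,
\[
\E\Bigl[b_uF_u^2\sum_{w\in I(v):\ w\ne u,\ w\not\sim u}\pi_{wv}\Bigr]\le2s\lambda\,\cQ_u(F).
\]
\end{claim}

\begin{proof}
For $w$ as in the sum and $x\in\Omega_u$, we have $b_w(x)=b_w(x+u)$. So the left side equals
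\[
\sum_w\sum_x\mu(x+u+w)\bigl(b_v(x)-b_v(x+w)\bigr)_+F_u(x)^2 .
\]
Use $F_u(x)^2\le2F_u(x+w)^2+2(D_wF_u(x))^2$. Since $b_v\le\lambda$, the second term contributes at most
\[
2\lambda\sum_w\sum_x\mu(x+u+w)(D_wF_u(x))^2 .
\]
In the first term, put $y=x+w\in\Omega_u$. Only sets with $v\notin y$ contribute. By Claim \ref{claim:sens}, the contribution is at most
\[
2\sum_{y\in\Omega_u:\ v\notin y}\mu(y+u)F_u(y)^2\sum_{w\in y}\bigl(b_v(y-w)-b_v(y)\bigr)_+\le2s\lambda\,\E[b_uF_u^2].
\]
The claim follows, as $s\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:form}]
Split the sum in the definition of $T_v$ according to the sign of $\kappa_{uv}(x)$. Then $\sqrt{T_v}=\sqrt{T_v^-}+\sqrt{T_v^+}$, where $T_v^-$ uses the negative terms and $T_v^+$ the positive ones. Fix $v$ and $x\in\Omega_v$.

\emph{Negative terms.} If $\kappa_{uv}(x)<0$, the symmetry of \eqref{eq:kappa} gives both
\[
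|\kappa_{uv}|=b_u\cdot(b_v(x+u)-b_v(x))\qquad\text{and}\qquad|\kappa_{uv}|=b_v\cdot(b_u(x+v)-b_u(x))\le\lambda b_v .
\]
Hence $\kappa_{uv}^2\le\lambda\,b_ub_v\,(b_v(x+u)-b_v(x))$. By Cauchy--Schwarz and Claim \ref{claim:sens},
\[
T_v^-\le s\lambda^2\sum_{u\in I(v)}b_uF_u^2 .
\]
Each $u$ lies in at most $k$ of the sets $I(v)$, so
\begin{equation}\label{eq:Tminus}
\sum_v\E[T_v^-]\le ks\lambda^2\,\cQ(F).
\end{equation}

\emph{Positive terms.} Abbreviate $\pi_{uv}(x)$ to $\pi_u$. If $\kappa_{uv}(x)>0$, then $\kappa_{uv}=\pi_u\le b_ub_v$, so $\kappa_{uv}^2\le b_ub_v\pi_u$. For $u\in I(v)$, let
\[
\sigma=\sum_{w\in I(v)}\pi_w,\qquad m_u=\sum_{w\in I(v):\ w=u\text{ or }w\sim u}\pi_w,\qquad\theta_u=\lambda+\sigma-m_u .
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
T_v^+\le\Bigl(\sum_{u\in I(v)}\frac{\pi_u}{\theta_u}\Bigr)\Bigl(\sum_{u\in I(v)}\theta_u\,b_uF_u^2\Bigr).
\end{equation}
A vertex of $I(v)$ has at most $k-1$ out-neighbours inside $I(v)$. Assigning each edge inside $I(v)$ to its tail gives $\sum_u\pi_um_u\le(2k-1)\lambda^2\sigma$. Since $\theta_u\ge\lambda$,
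\[
\frac1{\theta_u}=\frac{1+m_u/\theta_u}{\lambda+\sigma}\le\frac{1+m_u/\lambda}{\lambda+\sigma}.
\]
So the first factor in \eqref{eq:CS} is at most $1+(2k-1)\lambda$. The quantity $\sigma-m_u$ is the sum that appears in Claim \ref{claim:hardy}. Therefore the expectation of the second factor is at most $(1+2s)\lambda\sum_{u\in I(v)}\cQ_u(F)$. Summing over $v$,
\begin{equation}\label{eq:Tplus}
\sum_v\E[T_v^+]\le k\lambda\,(1+2s)\,(1+(2k-1)\lambda)\,\cQ(F).
\end{equation}
The proposition follows from \eqref{eq:OT}, \eqref{eq:Tminus}, \eqref{eq:Tplus} and the triangle inequality in $L^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:decay} - Finite speed of propagation}\label{sec:decay}

Let $\varphi(u)=\min\{\dist_G(u,S'),r\}$, and let $M$ be the operator that multiplies $F_u$ by $e^{\varphi(u)}$. It commutes with the first line of \eqref{eq:H}. The coefficients $\kappa_{uw}$ are symmetric, and they vanish unless $u\sim w$, in which case $|\varphi(u)-\varphi(w)|\le1$. By Lemma \ref{lem:bochner}(b), Proposition \ref{prop:form} and $\cosh1<2$, every form $F$ satisfies
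\begin{align*}
\langle F,M\cH M^{-1}F\rangle&=\cQ(F)+\sum_{u\ne w}\cosh(\varphi(u)-\varphi(w))\,\E[\kappa_{uw}F_uF_w]\\
&\ge\cQ(F)-2K\|F\|\sqrt{\cQ(F)}\ \ge\ -K^2\|F\|^2 .
\end{align*}

Put $g_t=e^{tL}g$ and $Y_t=MDg_t$. Lemma \ref{lem:bochner}(a) gives $\frac{d}{dt}Y_t=-M\cH M^{-1}Y_t$. Hence $\frac{d}{dt}\|Y_t\|^2\le2K^2\|Y_t\|^2$. The form $Dg$ is supported on $S'$, where $\varphi=0$, so $Y_0=Dg$ and $\|Y_t\|\le e^{K^2t}\|Dg\|$. The form $Df$ is supported on $S$, where $\varphi=r$. Therefore
\begin{equation}\label{eq:speed}
|\langle Df,Dg_t\rangle|=e^{-r}\,|\langle Df,Y_t\rangle|\le e^{-r+K^2t}\,\|Df\|\,\|Dg\| .
\end{equation}

Since $\frac d{dt}\Cov(f,g_t)=-\langle Df,Dg_t\rangle$, for every $t_0\ge0$ we have
\[
\Cov(f,g)=\int_0^{t_0}\langle Df,Dg_t\rangle\,dt+\Cov(f,g_{t_0}).
\]
Choose $t_0=r/(K^2+\alpha)$, so that $-r+K^2t_0=-\alpha t_0=-cr$. By \eqref{eq:speed} and $K\ge1$, the integral is at most $e^{-cr}\|Df\|\|Dg\|$ in absolute value. The spectral gap gives
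\[
|\Cov(f,g_{t_0})|\le e^{-\alpha t_0}\sqrt{\mathrm{Var}(f)\,\mathrm{Var}(g)}\le\alpha^{-1}e^{-cr}\,\|Df\|\,\|Dg\| .
\]
Adding the two bounds proves the theorem. \hfill$\square$

\section{Proof of Theorem \ref{thm:gaphc} - The gap for the Hard-core model}\label{sec:gaphc}

Here $b_v=\lambda$ on $\Omega_v$, so $\cQ(F)\ge(1+\lambda)\|F\|^2$. For $u\sim v$ we have $\kappa_{uv}=b_ub_v\geq0$. Replacing each $F_u$ by $|F_u|$ preserves $\cO$ and does not increase $\cQ$. So we may assume that $F\ge0$ and $F\ne0$.

If $x\in\Omega_v$, then no vertex of $I(v)$ is occupied. Hence
\[
T_v(x)=\lambda\Bigl(\sum_{u\in I(v)}b_u(x)F_u(x)\Bigr)^2=\lambda\,\bigl(\delta_{I(v)}F(x)\bigr)^2 .
\]
Each vertex lies in at most $k$ of the sets $I(v)$. An edge oriented from $u$ to $w$ lies inside at most $k-1$ of them, because $v$ must be another out-neighbour of $u$. Summing Lemma \ref{lem:bochner}(c) over $S=I(v)$ gives
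\[
\sum_v\E[T_v]\le\lambda\bigl(k\,\cQ(F)+(k-1)\,\cO(F)\bigr).
\]
By \eqref{eq:OT}, the ratio $\theta=\cO(F)/\cQ(F)$ satisfies
\[
\theta^2\le\frac{4\lambda}{1+\lambda}\bigl(k+(k-1)\theta\bigr)\le\zeta\max\{1,\theta\}.
\]
Since $\zeta<1$, this forces $\theta\le\sqrt\zeta$. The theorem follows from Lemma \ref{lem:gap}. \hfill$\square$

\section{Proof of results in Section \ref{sec:intro} - Hard-core Model}\label{sec:hc}

\subsection{Proof of Theorem \ref{thm:transfer}}
On every graph in $\mathcal G$, the Hard-core model is a $(k,1,\lambda)$-system with $\gap(L)\ge\alpha$. Deleting a vertex $u$ amounts to multiplying $\mu$ by the indicator of $u\notin x$. By Corollary \ref{cor:perturb}, this changes the marginal of $v$ by at most $C_1e^{-c\,\dist(u,v)}$, where $C_1=(1+\lambda)(1+1/\alpha)$.

Let $\tau,\tau'$ and $r$ be as in \eqref{eq:ssm}. We may assume $r\ge2$, by taking $C\ge e^c$. Conditioning on $\tau$ gives the Hard-core model on $G[U]$, where $U$ is obtained by removing $\Lambda$ and the neighbours of its occupied vertices. Define $U'$ from $\tau'$ in the same way. Every vertex of $U\triangle U'$ is at distance at least $r-1$ from $v$. So either both marginals are zero, or $v\in U\cap U'$. In the second case, pass from each of $G[U]$ and $G[U']$ to $G[U\cap U']$ by deleting one vertex at a time. There are at most $n$ deletions in total. All the graphs involved are in $\mathcal G$, and deletions do not decrease distances. This proves \eqref{eq:ssm} with $C=C_1e^c$.

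For the algorithm, order the vertices as $v_1,\dots,v_n$. Let $p_i$ be the marginal of $v_i$ in $G_i=G[v_1,\dots,v_i]$. Then
\[
Z=\prod_i(1-p_i)^{-1}.
\]
Let $\hat p_i$ be the marginal of $v_i$ in the subgraph induced by the ball of radius $r$ around $v_i$ in $G_i$. It is the marginal in $G_i$ when every vertex outside the ball is pinned to be unoccupied, while $p_i$ is an average over pinnings of these vertices. Hence $|p_i-\hat p_i|\le Cne^{-cr}$. Both numbers are at most $\lambda/(1+\lambda)$, so
\[
\Bigl|\log Z-\log\prod_i(1-\hat p_i)^{-1}\Bigr|\le(1+\lambda)\,Cn^2e^{-cr}.
\]
This is at most $\varepsilon$ for some $r=O(1+\log(n/\varepsilon))$. Each ball has treewidth $O(r)$. By Section \ref{sec:tw}, each $\hat p_i$ can be computed exactly in time polynomial in $n$ and $1/\varepsilon$. \hfill$\square$

\subsection{Proof of Theorems \ref{thm:orient} and \ref{thm:planar}}
The class of $k$-orientable graphs is closed under induced subgraphs. By Theorem \ref{thm:gaphc}, the hypothesis of Theorem \ref{thm:transfer} holds with $\alpha=(1-\sqrt\zeta)/(1+\lambda)$. This proves Theorem \ref{thm:orient}. Planar graphs are $3$-orientable and have linear local treewidth, and $8\cdot3-5=19$. This proves Theorem \ref{thm:planar}. \hfill$\square$

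\subsection{Proof of Corollary \ref{cor:qplanar}}
A $q$-planar graph on $n$ vertices has at most $4.108\sqrt q\,n$ edges \cite{PT}. The class is closed under subgraphs, so its members are $k$-orientable for $k=\lceil4.108\sqrt q\rceil$. It has linear local treewidth \cite{DEW}. Since $8k-5<40\sqrt q$, Theorem \ref{thm:orient} gives the FPTAS.

For hardness, let $G^{(t)}$ be obtained from $G$ by replacing each vertex with an independent set of size $t$, and each edge with a copy of $K_{t,t}$. Then
\begin{equation}\label{eq:blowup}
Z_{G^{(t)}}(\lambda)=Z_G\bigl((1+\lambda)^t-1\bigr).
\end{equation}
By \cite{GJM}, there is a constant $\lambda_1$ such that, unless $\mathrm{NP}=\mathrm{RP}$, there is no FPRAS on planar graphs of maximum degree $4$ at any fugacity above $\lambda_1$. Take a straight-line plane drawing of such a graph $G$, and place the copies of each vertex in general position close to it. An edge of $G^{(t)}$ can cross only edges that come from the same edge of $G$ or from one of the at most six adjacent edges. So $G^{(t)}$ is $7t^2$-planar.

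Let $t=\max\{1,\lfloor\sqrt{q/7}\rfloor\}$, so that $t\ge\sqrt q/6$ and $G^{(t)}$ is $q$-planar. As $(1+\lambda)^t-1\ge t\lambda$, the corollary follows from \eqref{eq:blowup} with $C_0=7\lambda_1$. \hfill$\square$

\medskip
The same construction shows that the order $1/k$ in Theorem \ref{thm:orient} is optimal. If $G$ is a box in $\mathbb Z^2$, then $G^{(t)}$ is $2t$-orientable. For $\lambda\ge C/t$ with $C$ large, the fugacity on the right of \eqref{eq:blowup} is in the phase coexistence region of $\mathbb Z^2$ \cite{Dob}. The influence of the boundary on the centre then stays bounded away from zero as the box grows, which contradicts \eqref{eq:ssm}.

\section{Proof of Theorem \ref{thm:minor} - Minor-free graphs}\label{sec:minor}

We prove more: there is an FPTAS for all decreasing systems on $H$-minor-free graphs with activities at most $1/200$. Activities and factors are given by rational numbers, and the running time is polynomial in the input length and $1/\varepsilon$.

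For $h\ge1$, a graph $T$ is \emph{$h$-almost embeddable} if there is a set $A$ of at most $h$ \emph{apices} such that $T-A=T_0\cup T_1\cup\dots\cup T_p$, with $p\le h$, and the following hold.
\begin{itemize}
\item $T_0$ is embedded in a surface of Euler genus at most $h$.
\item The \emph{vortices} $T_1,\dots,T_p$ are vertex-disjoint.
\item The surface contains disjoint closed discs, one for each vortex, whose interiors avoid $T_0$. The boundary of the $i$th disc meets $T_0$ exactly in the vertices $\omega_{i,1},\dots,\omega_{i,m_i}$ of $V(T_0)\cap V(T_i)$, in this order.
\item Each vortex $T_i$ has a path decomposition $(P_{i,1},\dots,P_{i,m_i})$ with $\omega_{i,j}\in P_{i,j}$ and $|P_{i,j}|\le h$.
\end{itemize}
A subgraph of $T-A$ on $m$ vertices has at most $(h+3)m+3h$ edges, so the cliques of $T$ have size $O(h)$.

The \emph{torso} at a node of a tree decomposition is the graph induced by its bag, with a clique added on the intersection with each adjacent bag.

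\begin{theorem}[\cite{RS}; algorithmic form in \cite{DHK,GKR}]\label{thm:structure}
For every $H$ there are an integer $h$ and a deterministic polynomial-time algorithm that, given an $H$-minor-free graph, computes a tree decomposition whose torsos are $h$-almost embeddable, together with their almost-embeddings.
\end{theorem}

\begin{proposition}\label{prop:torso}
For every $h$, there is an FPTAS for decreasing systems with activities at most $1/200$ on graphs that are given with an $h$-almost embedding.
\end{proposition}

The proof of Proposition \ref{prop:torso} appears in Section \ref{sec:torso}.

\begin{proof}[Proof of Theorem \ref{thm:minor}]
Root the decomposition of Theorem \ref{thm:structure}. Let $B_t$ be the bag at node $t$, and let $J_t$ be its intersection with the parent bag, with $J_t=\emptyset$ at the root. Each $J_t$ is a clique of a torso, so it has bounded size. Assign each factor to a node whose bag contains its scope. Let $V_t$ be the union of the bags in the subtree of $t$, minus $J_t$. For $y\subseteq J_t$, let
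\[
W_t(y)=\sum_{x\subseteq V_t}\ \prod_{v\in x}\lambda_v\prod_{a\text{ assigned to the subtree of }t}\psi_a((x\cup y)\cap S_a).
\]
The function $W_t$ is non-increasing, and its value at the root is $Z$. Moreover,
\begin{equation}\label{eq:rec}
W_t(y)=\sum_{x\subseteq B_t\setminus J_t}\ \prod_{v\in x}\lambda_v\prod_{a\text{ assigned to }t}\psi_a((x\cup y)\cap S_a)\prod_{t'\text{ child of }t}W_{t'}((x\cup y)\cap J_{t'}).
\end{equation}

Let $\eta$ be $\varepsilon$ divided by the number of nodes, and let $N_t$ be the number of nodes in the subtree of $t$. Working up from the leaves, we compute non-increasing tables $\widehat W_t$ with
\[
e^{-N_t\eta}\,W_t\le\widehat W_t\le e^{N_t\eta}\,W_t .
\]
Fix $t$ and $y$, and replace each $W_{t'}$ in \eqref{eq:rec} by $\widehat W_{t'}$. This changes the sum by a factor within $e^{\pm(N_t-1)\eta}$. Each of the functions $\psi_a$ and $\widehat W_{t'}$ is non-increasing in $x$, and depends on a clique of the torso at $t$. If one of them vanishes at $x=\emptyset$, the sum is zero. Otherwise, divide each by its value at $x=\emptyset$. The sum becomes a known constant times the partition function of a decreasing system on the torso, with activity zero on $J_t$.

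Estimate this partition function by Proposition \ref{prop:torso} and round the result, with a total error within $e^{\pm\eta}$. Then let $\widehat W_t(y)$ be the minimum of the estimates over all subsets of $y$. This makes $\widehat W_t$ non-increasing. It preserves the error bound, since $W_t$ is non-increasing.

The logarithm of every non-zero $W_t(y)$ is polynomially bounded in the input length. So the rounded tables have polynomial size, and the algorithm runs in polynomial time. At the root, the error is within $e^{\pm\varepsilon}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:torso}}\label{sec:torso}

\subsubsection*{Removing a few vertices:}
Every set $E'$ of edges of $T_0$ that spans $m$ vertices has $|E'|\le3m+3h$. Give each vertex three slots, and take a maximum matching of edges to slots at their endpoints. By the deficiency form of Hall's theorem, at most $3h$ edges are unmatched. Let $X$ consist of the apices and one endpoint of each unmatched edge. Then $|X|\le4h$, and $T_0-X$ is $3$-orientable.

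We enumerate the configurations on $X$. It remains to approximate the partition function $Z$ of a decreasing system on $T-X$. Let $m$ be its number of factors.

\subsubsection*{Levels:}
Form $T_0^+$ from $T_0$ as follows. In the $i$th disc, add the edges $\omega_{i,j}\omega_{i,j+1}$, and add a new vertex adjacent to all the $\omega_{i,j}$. This graph embeds in the same surface. Call the new vertices \emph{roots}. In each component that has no root, declare one vertex to be a root. Every component now has at most $h$ roots.

For $v\in V(T_0)$, let $\ell(v)$ be the distance in $T_0^+$ from $v$ to the nearest root. Set $\ell(v)=1$ for all vortex vertices, which agrees with the definition on $T_0$. The levels of the two ends of an edge of $T-A$ differ by at most one. The subgraph of $T-A$ induced by the levels $\ell\ge2$ is contained in $T_0$.

\begin{claim}\label{claim:tw}
Let $r\ge1$. The subgraph of $T-A$ induced by $\{\ell\le r+1\}$ has treewidth $O_h(r)$. So does the subgraph induced by $\{j-r\le\ell\le j\}$, for every $j\ge r+2$.
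\end{claim}

\begin{proof}
For the second statement, delete from $T_0^+$ the levels above $j$. Contract the levels below $j-r$ into the roots, along a breadth-first forest. The resulting graph has Euler genus at most $h$ and contains the subgraph in question. Each of its components is covered by at most $h$ balls of radius $r+1$, so it has diameter less than $h(2r+3)$. By Section \ref{sec:tw}, the treewidth is $O_h(r)$.

The same argument, without contractions, gives a tree decomposition of width $O_h(r)$ for the levels $\ell\le r+1$ of $T_0^+$. Add $P_{i,j}$ to every bag that contains $\omega_{i,j}$. This covers all vortex edges, and multiplies the bag sizes by at most $h+1$. A vortex vertex lies in $P_{i,j}$ for an interval of indices $j$, and the corresponding vertices $\omega_{i,j}$ form a path in $T_0^+$. So the bags that contain it form a subtree. This proves the first statement.
\end{proof}

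\subsubsection*{The algorithm:}
List the vertices of $T-X$ as $v_1,\dots,v_n$, in non-decreasing order of level. Let $p_i$ be the marginal of $v_i$ when $v_{i+1},\dots,v_n$ are pinned to be unoccupied. Then $Z=\prod_i(1-p_i)^{-1}$. Write $j=\ell(v_i)$, and let
\[
U_i=\begin{cases}\{v_1,\dots,v_i\}&\text{if }j\le r+1,\\ \{v_1,\dots,v_i\}\cap\{\ell\ge j-r\}&\text{if }j\ge r+2.\end{cases}
\]
Let $\hat p_i$ be the marginal of $v_i$ when all vertices outside $U_i$ are pinned to be unoccupied. By Claim \ref{claim:tw}, it can be computed exactly in time $2^{O_h(r)}$ times a polynomial. We output $\prod_i(1-\hat p_i)^{-1}$.

If $j\le r+1$, then $\hat p_i=p_i$. Suppose that $j\ge r+2$. The graph $T[U_i]$ is a subgraph of $T_0-X$. So it is $3$-orientable, and its cliques have at most seven vertices. Every decreasing system on it with activities at most $1/200$ is therefore a $(3,6,1/200)$-system. From \eqref{eq:K},
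\[
K(3,6,1/200)<0.94 .
\]
By Theorem \ref{thm:gapgeneral}, all these systems have $\gap(L)\ge0.06$. So Corollary \ref{cor:perturb} applies to them with absolute constants.

Keep $v_{i+1},\dots,v_n$ unoccupied, and condition on a feasible configuration $y$ of $Y=\{v_1,\dots,v_i\}\setminus U_i$. This gives a decreasing system on $T[U_i]$. It depends on $y$ only through the factors whose scopes meet both $Y$ and $U_i$. The restrictions of these scopes to $U_i$ lie in level $j-r$, so they are at distance at least $r$ from $v_i$.

Start from the system without these factors, and add them one at a time. By Corollary \ref{cor:perturb}, each addition changes the marginal of $v_i$ by at most $Ce^{-cr}$, for absolute constants $C,c>0$. Hence the marginals given $y$ and given $\emptyset$ differ by at most $2mCe^{-cr}$. Averaging over $y$,
\[
|p_i-\hat p_i|\le2mCe^{-cr}.
\]
Both marginals are at most $1/200$, so the logarithm of the output differs from $\log Z$ by at most $3nmCe^{-cr}$. This is at most $\varepsilon$ for some $r=O(\log((n+m+2)/\varepsilon))$, and then the running time is polynomial. \hfill$\square$

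\end{document}
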